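# Message Transmission over Arbitrarily Varying Broadcast Channels with Degraded Message Sets: Capacity Region and Key Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of the two-receiver arbitrarily varying broadcast channel with degraded message sets. We treat two scenarios, each with an optional cost constraint on the jammer. In the first, the jammer knows only the coding scheme. We prove that Jahn's inner bound from 1981 is the random-code capacity region. Without a cost constraint, this also settles the deterministic-code region. In the second, the jammer also knows the channel input. We obtain a single-letter region and bound the key rate that achieves it. Both formulas extend to private messages when one receiver is more capable. Finally, we show that a vanishing key rate, which suffices for one receiver, does not suffice for two.

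## I. Introduction

A broadcast system often sends one stream to all users and a second stream to only some of them. The basic model is the broadcast channel with degraded message sets. Receiver 1 wants a common and a private message, and receiver 2 wants only the common one. For a known memoryless channel, Körner and Marton [5] found the capacity region.

Jamming is modelled by the arbitrarily varying channel of Blackwell, Breiman and Thomasian [1], whose state is chosen by an adversary in every channel use. For one receiver the theory is well developed. The random-code capacity was found in [1]. Ahlswede [2] proved that the deterministic-code capacity equals it or vanishes. Ericson [3] and Csiszár and Narayan [4] showed that it vanishes exactly for symmetrizable channels.

Less is known for two receivers. Jahn [6] introduced the arbitrarily varying broadcast channel (AVBC), proved an inner bound, and extended Ahlswede's dichotomy. Hof and Bross [7] studied deterministic codes for degraded message sets and gave positivity conditions and achievable regions. Pereg and Steinberg [9] treated an encoder with causal state information. The closest result to ours is due to Keresztfalvi and Lapidoth [8], who proved Jahn's bound tight when the channel to receiver 1 does not depend on the state. To our knowledge, the capacity region has remained open when both receivers are jammed. The obstacle is that the auxiliary variable in the Körner–Marton converse depends on the channel, whereas Jahn's bound needs one auxiliary variable that serves all channels.

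In these works the jammer does not see the transmitted codeword. For one receiver, a jammer who does see it was studied by Langberg [10] and by Sarwate and Gastpar [11]. Boche, Cai and Cai [12] solved this problem for classical-quantum channels. They draw all code books from a small ground set, so that every codeword is used by many keys and most of those keys withstand any given attack. The jammer is thereby reduced to a convex set of memoryless channels, and the minimax theorem gives the converse.

For the direct part, we carry their code construction to the broadcast channel. The ground set becomes a bipartite graph of cloud centers and codewords, and the many keys that use a codeword now also conceal its cloud center. The converse applies the minimax theorem to the auxiliary variable, with the input distribution held fixed. For the uninformed jammer it is this converse that closes Jahn's problem.

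Section II defines the model and Section III states the results. Sections IV and V prove the direct part and the converse. Section VI treats vanishing key rates.

## II. Problem Formulation

***A: Basic notations***

All alphabets are finite and logarithms are to base 2. Bold letters denote sequences of length $n$, and $h$ is the binary entropy. For a distribution $p$ and a channel $V$, we write $pV$ for the output distribution and $I(p,V)$ for the mutual information. Type classes are denoted by $\mathcal T_X$, $\mathcal T_{UX}$ and $\mathcal T_{X|U}(\mathbf u)$. The conditional mutual information of the joint type of three sequences is $I(\mathbf x\wedge\mathbf y|\mathbf u)$.

***B: Code definitions***

**Definition 1.** An AVBC is a channel $W(y_1,y_2|x,s)$ with marginals $W_1,W_2$, used memorylessly given the input $\mathbf x$ and the state sequence $\mathbf s$. Given a cost $l:\mathcal S\to[0,\infty)$ and a budget $\Lambda>\min l$, the admissible state sequences are
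$$\mathcal S^n_\Lambda=\Big\{\mathbf s:\ \sum_t l(s_t)\le n\Lambda\Big\}.$$
The AVBC is *unconstrained* if $\Lambda\ge\max l$.

**Definition 2.** A code $\gamma$ has a message set $\mathcal M=\mathcal M_0\times\mathcal M_1$, an encoder $\mathcal M\to\mathcal X^n$, and decoders $\mathcal Y_1^n\to\mathcal M$ and $\mathcal Y_2^n\to\mathcal M_0$. We write $e(\gamma,m,\mathbf s)$ for the probability that some decoder is wrong when $m=(m_0,m_1)$ is sent under $\mathbf s$.

**Definition 3.** A random correlated code is a finite family $(\gamma_k)_{k\in\mathcal K}$ of codes with the same message set. The key $K$ is uniform on $\mathcal K$ and is known to the sender and both receivers. The key rate is $\frac1n\log|\mathcal K|$. The code is deterministic if $|\mathcal K|=1$.

Uniform keys lose no generality. They approximate every distribution on the finitely many codes of a given length and size.

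***C: Capacity definitions and basic relations***

Let the message $M=(M_0,M_1)$ be uniform and independent of $K$, and let $\mathbf X$ be the transmitted codeword.

***Scenario 0.*** The jammer knows only the coding scheme. The error probability is
$$\max_{\mathbf s\in\mathcal S^n_\Lambda}\mathbb E\,e(\gamma_K,M,\mathbf s).$$

***Scenario 1.*** The jammer also knows $\mathbf X$. The error probability is
$$\max_{\psi:\mathcal X^n\to\mathcal S^n_\Lambda}\mathbb E\,e(\gamma_K,M,\psi(\mathbf X)).$$

**Definition 4.** A pair $(R_0,R_1)\ge0$ is achievable in Scenario $i$ if there are random correlated codes with $\liminf\frac1n\log|\mathcal M_j|\ge R_j$ for $j=0,1$, whose error probability tends to zero. The set of achievable pairs is the capacity region $\mathcal C^i$.

The regions are closed, by a diagonal argument. A randomized jammer gains nothing, because its strategy is a mixture of deterministic ones. The regions are also unchanged if the jammer knows the messages, or if the error is maximized over messages: it suffices to add uniform shifts, taken from the key, to $M_0$ and $M_1$.

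## III. Main Results

For a distribution $P$ on $\mathcal X$, let $\mathcal Q^1(P)$ be the set of channels $Q:\mathcal X\to\mathcal S$ with
$$\sum_{x,s}P(x)Q(s|x)l(s)\le\Lambda .$$
Let $\mathcal Q^0(P)$ consist of those members that do not depend on $x$. Both sets are convex and compact.

For $P_{UX}$ with $X$-marginal $P$, let $I_Q$ denote mutual information under $P_{UX}(u,x)Q(s|x)W(y_1,y_2|x,s)$. Put
$$A=\min_{Q}I_Q(U;Y_2),\qquad B=\min_{Q}I_Q(X;Y_1|U),\qquad C=\min_{Q}I_Q(X;Y_1),$$
where each minimum is taken separately over $\mathcal Q^i(P)$. Let $\mathcal R^i$ be the closure of the union, over all finite $\mathcal U$ and all $P_{UX}$, of the sets of nonnegative pairs with
$$R_0\le A,\qquad R_1\le B,\qquad R_0+R_1\le C. \tag{1}$$
For an unconstrained AVBC, $\mathcal R^0$ is Jahn's inner bound [6], [9].

**Theorem 1 (Direct Coding Theorem).** *Fix a scenario, $P_{UX}$ and $R_0,R_1\ge0$. Suppose that each inequality in (1) is strict or has left side zero. Then $(R_0,R_1)$ is achievable. In Scenario 0, $n^2$ keys suffice. In Scenario 1, every key rate larger than $I(U;X)-R_0$ suffices.*

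Let $\mathcal O(P,Q_1,Q_2)$ be the set of nonnegative pairs for which some $P_{UX}$, with $X$-marginal $P$ and $|\mathcal U|\le|\mathcal X|+1$, satisfies
$$\begin{aligned}
R_0&\le I_{Q_2}(U;Y_2),\\
R_0+R_1&\le I_{Q_2}(U;Y_2)+I_{Q_1}(X;Y_1|U),\\
R_0+R_1&\le I_{Q_1}(X;Y_1).
\end{aligned}$$

**Theorem 2 (Converse Coding Theorem).** *For $i=0,1$,*
$$\mathcal C^i\ \subseteq\ \bigcup_P\ \bigcap_{Q_1,Q_2\in\mathcal Q^i(P)}\mathcal O(P,Q_1,Q_2)\ \subseteq\ \mathcal R^i. \tag{2}$$

Since $\mathcal C^i$ is closed, the two theorems give the capacity region.

**Corollary 1.** *In both scenarios the three sets in (2) are equal. In particular, Jahn's inner bound is tight for every AVBC with degraded message sets.*

The marginal $W_j$ is *symmetrizable* if there is a $Q:\mathcal X\to\mathcal S$ such that $\sum_sQ(s|x')W_j(y|x,s)$ is symmetric in $x,x'$ for every $y$. The case distinction below goes back to [6], [7]. What is new is the exact region in the first case.

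**Corollary 2.** *For an unconstrained AVBC in Scenario 0, the deterministic-code capacity region is*

- *$\mathcal R^0$, if neither marginal is symmetrizable;*
- *$\{0\}\times[0,\max_P\min_{Q\in\mathcal Q^0(P)}I_Q(X;Y_1)]$, if only $W_2$ is symmetrizable;*
- *$\{(0,0)\}$, if $W_1$ is symmetrizable.*

The next corollary extends El Gamal's theorem on more capable channels [13]. Put $V_{j,Q}(y|x)=\sum_sQ(s|x)W_j(y|x,s)$.

**Corollary 3.** *Suppose that for every $P$ and every $Q_1\in\mathcal Q^i(P)$ there is a $Q_2\in\mathcal Q^i(P)$ with $I(p,V_{1,Q_1})\ge I(p,V_{2,Q_2})$ for all $p$. Then the capacity region remains $\mathcal R^i$ when receiver 1 has to decode only $M_1$.*

This covers every degraded AVBC, in which $W_2$ is $W_1$ followed by a fixed channel.

With one receiver, a vanishing key rate suffices in Scenario 1 [10]–[12]. With two receivers, such a key leaves the jammer as strong as if it knew the cloud center. We prove this for a noiseless receiver 1. Let $\tilde A$ be the minimum of $I(U;Y_2)$ over all state distributions $Q(s|u,x)$, which may now depend on $u$.

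**Theorem 3.** *Let the AVBC be unconstrained, with $Y_1=X$. The pairs achievable in Scenario 1 with key rate tending to zero form the closure of the union, over all $P_{UX}$, of the sets of nonnegative pairs with*
$$R_0\le\tilde A,\qquad R_1\le H(X|U). \tag{3}$$

**Example 1.** Let all alphabets be binary. Let $Y_1=X$ and $Y_2=X\oplus SN$, where $N$ is independent noise with $\Pr\{N=1\}=\beta\in(0,\frac12)$. Thus the jammer switches the noise on or off. For $\tau\in[0,\frac12]$ put
$$G(\tau)=1-h(\tau+\beta-2\tau\beta),\qquad F(\tau)=1-h\big(\min\{\tfrac12,\ \tau+\beta-\tau\beta\}\big).$$

Take $U$ uniform, and let $X$ differ from $U$ with probability $\tau$. By convexity and symmetry, the minimum defining $A$ is attained by a $Q$ that does not depend on $x$. Hence $A=G(\tau)$, $B=h(\tau)$ and $C=1$, so $(G(\tau),h(\tau))\in\mathcal C^1$.

Now take any $P_{UX}$, and let $\tau_u$ be the probability of the less likely input given $u$. A jammer who knows $u$ can apply noise, with a suitable probability, to the more likely input only. This achieves $H(Y_2|U=u)=1-F(\tau_u)$. Put $\lambda=1-h(\beta)$. Every pair in (3) therefore satisfies
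$$R_0+\lambda R_1\le\max_\tau\,[F(\tau)+\lambda h(\tau)].$$
Both $F+\lambda h$ and $G+\lambda h$ equal $\lambda$ at the endpoints, and $F<G$ in the interior. Moreover $\max(G+\lambda h)>\lambda$, because $h$ has infinite slope at $0$. Hence $\max(F+\lambda h)<\max(G+\lambda h)$, and some points of $\mathcal C^1$ require a positive key rate.

We conclude:

- For each input distribution, memoryless attacks chosen separately for the two receivers are as harmful as arbitrary attacks.
- The key needed against a jammer who sees the codeword can grow from polynomial to exponential size when a second receiver is added.

We do not determine the least key rate for every point of $\mathcal C^1$, or the deterministic-code region under a cost constraint.

## IV. Proof of Theorem 1

In a superposition code, a jammer who recognizes the codeword also learns its cloud center and can aim at it. Following [12], we let every codeword be used by many keys. We arrange in addition that these keys attach it to many different centers, so that no state sequence is correlated with most of them.

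The proof has five steps. We collect auxiliary results, generate the ground set, define an ensemble of codes on it, and bound the error of the ensemble. The last step fixes the number of keys.

### A. Auxiliary Results

Choose joint types $P_n\to P_{UX}$. All type classes refer to $P_n$. The first lemma is standard type counting [14, Chapter 2].

**Lemma 1.** *There is a constant $c$, depending only on the alphabets, such that for $\mathbf X$ uniform on $\mathcal T_{X|U}(\mathbf u)$ and all $\mathbf y$ and $r$,*
$$\Pr\{I(\mathbf X\wedge\mathbf y|\mathbf u)\ge r\}\le(n+1)^c2^{-nr}.$$

We also use it without conditioning, and with the roles of $U$ and $X$ exchanged.

**Lemma 2 (Chernoff bound).** *Let $Z$ be a sum of independent $[0,1]$-valued variables. Then $\Pr\{Z\ge t\}\le2^{-t}$ for $t\ge5\,\mathbb EZ$, and $\Pr\{Z\le\mathbb EZ/2\}\le e^{-\mathbb EZ/7}$.*

The Appendix contains the proof. For $\delta>0$, the decoders will use the tests
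$$I(\mathbf u\wedge\mathbf y_2)\ge R_0+\delta, \tag{4}$$
$$I(\mathbf x\wedge\mathbf y_1|\mathbf u)\ge R_1+\delta, \tag{5}$$
$$I(\mathbf x\wedge\mathbf y_1)\ge R_0+R_1+\delta. \tag{6}$$
A test whose rate is zero is omitted, since it will have no competing message to exclude.

Call $(\mathbf x,\mathbf s)$ *regular* if $\mathbf s\in\mathcal S^n_\Lambda$ and, in Scenario 0, also $I(\mathbf x\wedge\mathbf s)<\delta$.

**Lemma 3.** *For every sufficiently small $\delta$ there is a sequence $\epsilon_n\to0$ with the following property. Suppose that $(\mathbf u,\mathbf x)\in\mathcal T_{UX}$, that $(\mathbf x,\mathbf s)$ is regular, and that $I(\mathbf u\wedge\mathbf s|\mathbf x)<\delta$. Then the channel outputs pass (4)–(6) with probability at least $1-\epsilon_n$.*

*Proof.* Let $\mathcal D_\delta$ be the set of distributions on $\mathcal U\times\mathcal X\times\mathcal S$ whose $UX$-marginal is within $\delta$ of $P_{UX}$, and which satisfy $\mathbb E\,l(S)\le\Lambda$ and $I(U;S|X)\le\delta$. In Scenario 0 we also require $I(X;S)\le\delta$.

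These sets are compact. As $\delta\downarrow0$ they decrease to $\{P_{UX}Q:Q\in\mathcal Q^i(P)\}$. On this limit set, the mutual information belonging to each test strictly exceeds the rate of that test. By continuity and compactness, it exceeds that rate by $2\delta$ throughout $\mathcal D_\delta$ once $\delta$ is small.

For large $n$, the type of $(\mathbf u,\mathbf x,\mathbf s)$ lies in $\mathcal D_\delta$. By Chebyshev's inequality, its joint type with the outputs is within $n^{-1/3}$ of the mean, except with probability $O(n^{-1/3})$. Uniform continuity of mutual information finishes the proof. ∎

Fix such a $\delta$, and put $|\mathcal M_j|=\lfloor2^{nR_j}\rfloor$. Note that $R_0\le A\le I(U;X)$.

### B. Generation of the Ground Set

Let
$$\pi=\frac{|\mathcal T_{UX}|}{|\mathcal T_U||\mathcal T_X|}=2^{-n(I(U;X)+o(1))}.$$
Take index sets of sizes
$$|\mathcal A|=\lceil2^{n\delta}/\pi\rceil,\qquad|\mathcal B|=\lceil2^{n(R_1+\delta)}/\pi\rceil .$$
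Draw centers $\mathbf u_a$, $a\in\mathcal A$, uniformly from $\mathcal T_U$, and words $\mathbf x_b$, $b\in\mathcal B$, uniformly from $\mathcal T_X$, all independently. Write $a\sim b$ if $(\mathbf u_a,\mathbf x_b)\in\mathcal T_{UX}$. The expected degrees of a center and of a word are
$$d_A=\pi|\mathcal B|\ge2^{n(R_1+\delta)},\qquad d_B=\pi|\mathcal A|\ge2^{n\delta}.$$

**Lemma 4.** *For large $n$ there is a realization such that, for all $a,b,\mathbf s,\mathbf y_1,\mathbf y_2$,*
$$\deg a\ge d_A/2,\qquad\deg b\le5d_B, \tag{7}$$
$$\#\{a':I(\mathbf u_{a'}\wedge\mathbf y_2)\ge R_0+\delta\}\le|\mathcal A|\,2^{-n(R_0+\delta/2)}, \tag{8}$$
$$\#\{b'\sim a:I(\mathbf x_{b'}\wedge\mathbf y_1|\mathbf u_a)\ge R_1+\delta\}\le d_A\,2^{-n(R_1+\delta/2)}, \tag{9}$$
$$\#\{b':I(\mathbf x_{b'}\wedge\mathbf y_1)\ge R_0+R_1+\delta\}\le|\mathcal B|\,2^{-n(R_0+R_1+\delta/2)}, \tag{10}$$
$$\#\{a'\sim b:I(\mathbf u_{a'}\wedge\mathbf s|\mathbf x_b)\ge\delta\}\le d_B\,2^{-n\delta/2}, \tag{11}$$
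$$\#\{b':I(\mathbf x_{b'}\wedge\mathbf s)\ge\delta\}\le|\mathcal B|\,2^{-n\delta/2}. \tag{12}$$

*Proof.* Condition on $\mathbf u_a$ or $\mathbf x_b$ wherever it occurs. Each left side is then a sum of independent indicators. A neighbor of a fixed vertex is uniform on the corresponding conditional type class.

By Lemma 1, the mean of each count in (8)–(12) is at most $(n+1)^c2^{-n\delta/2}$ times its right side. Each right side is at least $2^{n\delta/2-o(n)}$; for (8) and (10) this uses $R_0\le I(U;X)$. By Lemma 2, each condition in (7)–(12) fails with doubly exponentially small probability. There are only exponentially many conditions, so the union bound applies. ∎

We fix this realization.

### C. Construction of the Code

*1) Code books.* Choose the indices $a(m_0)$ independently and uniformly from $\mathcal A$. Given these, choose each $b(m_0,m_1)$ independently and uniformly among the neighbors of $a(m_0)$. The message $m$ is sent as $\mathbf x_{b(m)}$.

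Since $|\mathcal A|d_A=|\mathcal B|d_B$, (7) gives
$$\Pr\{a(m_0)=a,\ b(m)=b\}\le\frac2{|\mathcal B|d_B},\qquad\Pr\{b(m)=b\}\le\frac{10}{|\mathcal B|}. \tag{13}$$

*2) Decoders.* Receiver 2 outputs the unique $m_0$ for which $\mathbf u_{a(m_0)}$ passes (4). Receiver 1 outputs the unique $m$ for which $(\mathbf u_{a(m_0)},\mathbf x_{b(m)})$ passes (5) and (6). If there is no unique candidate, the output is arbitrary.

*3) The random correlated code.* This defines a random code $\gamma$. The codes $\gamma_k$, $k\in\mathcal K$, will be independent samples of $\gamma$.

### D. Error Analysis

Fix a message $m$ and a regular pair $(\mathbf x_b,\mathbf s)$. Condition on $a(m_0)=a$, on $b(m)=b$, and on the outputs. The outputs carry no information about the remaining choices in the code book. There are three kinds of competitors:

- Another center passes (4) with probability at most $2^{-n(R_0+\delta/2)}$, by (8).
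- Another word of the same cloud passes (5) with probability at most $2\cdot2^{-n(R_1+\delta/2)}$, by (7) and (9).
- A word of another cloud passes (6) with probability at most $10\cdot2^{-n(R_0+R_1+\delta/2)}$, by (10) and (13).

So some competitor is accepted with probability at most $13\cdot2^{-n\delta/2}$.

By (11), at most $d_B2^{-n\delta/2}$ neighbors $a$ of $b$ violate the hypothesis of Lemma 3. For the others, of which there are at most $5d_B$, the true message passes its tests except with probability $\epsilon_n$. Summing over $a$ with (13), we obtain
$$\mathbb E\big[\mathbf 1\{b(m)=b\}\,e(\gamma,m,\mathbf s)\big]\le\frac{\lambda_n}{|\mathcal B|},\qquad\lambda_n=10\epsilon_n+132\cdot2^{-n\delta/2}. \tag{14}$$

### E. Choice of the Key Size

*Scenario 0.* By (12)–(14), for each $\mathbf s\in\mathcal S^n_\Lambda$ the expected average error of $\gamma$ is at most $\lambda_n'=\lambda_n+10\cdot2^{-n\delta/2}$. Sample $n^2$ codes. By Lemma 2, the sum of their average errors exceeds $5n^2\lambda_n'+n^{3/2}$ with probability at most $2^{-n^{3/2}}$. A union bound over $\mathbf s$ gives a random correlated code with error at most $5\lambda_n'+n^{-1/2}$.

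*Scenario 1.* Take
$$|\mathcal K|=\big\lceil n^3|\mathcal B|/|\mathcal M|\big\rceil,$$
so that a ground word is used by about $n^3$ keys on average. The key rate tends to $I(U;X)-R_0+\delta$.

Put $\xi(\gamma,b,\mathbf s)=e(\gamma,m,\mathbf s)$ if $m$ is the only message with $b(m)=b$. Put $\xi=0$ if no message, or more than one, has index $b$. Then $\xi\in[0,1]$, and (14) gives $\mathbb E\xi\le\lambda_n|\mathcal M|/|\mathcal B|$. By Lemma 2 and a union bound, with probability tending to one,
$$\sum_k\xi(\gamma_k,b,\mathbf s)\le5\lambda_n\frac{|\mathcal K||\mathcal M|}{|\mathcal B|}+n^2\qquad\text{for all }b\in\mathcal B,\ \mathbf s\in\mathcal S^n_\Lambda. \tag{15}$$

Let $\zeta(\gamma)$ be the fraction of messages that share their index $b(m)$ with another message. By (7) and (13),
$$\mathbb E\zeta\le\frac{2|\mathcal M_1|}{d_A}+\frac{10|\mathcal M|}{|\mathcal B|}\to0 .$$
By Markov's inequality, there is a sample that satisfies (15) and whose average of $\zeta(\gamma_k)$ is at most $2\mathbb E\zeta$. For every strategy $\psi$, its error is at most
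$$2\mathbb E\zeta+\frac1{|\mathcal K||\mathcal M|}\sum_b\sum_k\xi\big(\gamma_k,b,\psi(\mathbf x_b)\big)\le2\mathbb E\zeta+5\lambda_n+\frac1n\to0 .$$
Since $\delta$ can be arbitrarily small, Theorem 1 follows. ∎

## V. Proof of Theorem 2

As in [16], we describe an auxiliary variable $U$ by the law $\mu$ of the posterior $P_{X|U}$. This is a probability measure on the simplex of input distributions, and its barycenter $\bar\mu$ is the law of $X$. Define
$$f(\mu,V)=H(\bar\mu V)-\int H(pV)\,d\mu(p),\qquad g(\mu,V)=\int I(p,V)\,d\mu(p).$$
For finitely supported $\mu$, these are $I(U;Y)$ and $I(X;Y|U)$. The probability measures on the simplex form a weakly compact set, and $f,g$ are jointly continuous in $(\mu,V)$.

### A. A Bound for Each Pair of Attacks

Take codes achieving $(R_0,R_1)$ in Scenario $i$. Along a subsequence, the law of the type of $\mathbf X$ converges weakly. Let $P$ be a point in the support of the limit. For $\eta>0$, let $E_n$ be the event that the type of $\mathbf X$ is at distance less than $\eta$ from $P$. Then $\liminf\Pr(E_n)>0$ for every $\eta$.

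Fix $Q_1,Q_2\in\mathcal Q^i(P)$ with expected costs strictly below $\Lambda$, and put $V_j=V_{j,Q_j}$. Choose $\eta$ so small that these costs stay bounded below $\Lambda$ for all input distributions within $\eta$ of $P$.

The jammer may apply $Q_j$ independently to each letter, and replace an inadmissible result by a cheapest sequence. On $E_n$, a replacement occurs with probability tending to zero. Consequently, conditioned on $E_n$, receiver $j$ has vanishing error over the memoryless channel $V_j$.

We now condition $(K,M)$ on $E_n$. We generate $\mathbf Y_1$ through $V_1$ and $\mathbf Y_2$ through $V_2$, independently given $\mathbf X$. Conditioning multiplies probabilities by at most $1/\Pr(E_n)$, so
$$H(M_0|K)\ge\log|\mathcal M_0|-O(1),\qquad H(M|K)\ge\log|\mathcal M|-O(1).$$
Fano's inequality first gives $\log|\mathcal M|=O(n)$. With $L=(K,M_0)$ it then gives
$$nR_0\le I(L;\mathbf Y_2)+o(n), \tag{16}$$
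$$n(R_0+R_1)\le I(L;\mathbf Y_2)+I(\mathbf X;\mathbf Y_1|L)+o(n), \tag{17}$$
$$n(R_0+R_1)\le I(\mathbf X;\mathbf Y_1)+o(n). \tag{18}$$

The single-letterization is the usual one [5], [13]. Let $Y_1^{<t}$ and $Y_2^{>t}$ denote past and future outputs, and put $U_t=(L,Y_1^{<t},Y_2^{>t})$. Then $U_t\leftrightarrow X_t\leftrightarrow(Y_{1t},Y_{2t})$ is a Markov chain. The chain rule gives
$$I(L;\mathbf Y_2)\le\sum_tI(U_t;Y_{2t})-\sum_tI(Y_1^{<t};Y_{2t}|L,Y_2^{>t}),$$
$$I(\mathbf X;\mathbf Y_1|L)\le\sum_tI(X_t;Y_{1t}|U_t)+\sum_tI(Y_2^{>t};Y_{1t}|L,Y_1^{<t}).$$
The last sums in the two lines are nonnegative, and they are equal by the Csiszár sum identity [14].

Let $T$ be an independent uniform time, and let $\mu$ describe $U=(U_T,T)$ and $X=X_T$. Then $\bar\mu$ is within $\eta$ of $P$. Up to $o(1)$, inequalities (16)–(18) imply
$$R_0\le f(\mu,V_2),\qquad R_0+R_1\le f(\mu,V_2)+g(\mu,V_1), \tag{19}$$
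$$R_0+R_1\le I(\bar\mu,V_1). \tag{20}$$

Let $n\to\infty$ and then $\eta\to0$, taking weak limits of $\mu$. Attacks with cost strictly below $\Lambda$ are dense in $\mathcal Q^i(P)$, because $\Lambda>\min l$. One more limit therefore shows:

> For all $Q_1,Q_2\in\mathcal Q^i(P)$, there is a $\mu$ with $\bar\mu=P$ that satisfies (19) and (20).

By the support lemma [14, Lemma 15.4], the integrals of $d$ continuous functions on the simplex are reproduced by a measure on at most $d$ points. Apply it to $|\mathcal X|-1$ coordinates of $p$, to $H(pV_2)$ and to $I(p,V_1)$. This proves the first inclusion in (2).

### B. One Auxiliary Variable for All Attacks

Let $(R_0,R_1)$ belong to the middle set of (2), with input distribution $P$. Let $\mathfrak M$ be the compact convex set of measures with barycenter $P$. Put $\mathcal V_j=\{V_{j,Q}:Q\in\mathcal Q^i(P)\}$, which is compact and convex.

On $\mathfrak M$ the barycenter is fixed, so $f$ and $g$ are affine in $\mu$. Both are convex in $V$. For $f$, this follows from $f(\mu,V)=\int D(pV\|PV)\,d\mu(p)$ and joint convexity of relative entropy.

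Consider the compact convex set
$$\mathfrak D=\{(t,tV_1,V_2):t\in[0,1],\ V_1\in\mathcal V_1,\ V_2\in\mathcal V_2\},$$
and define on $\mathfrak M\times\mathfrak D$
$$\Phi\big(\mu;(t,tV_1,V_2)\big)=f(\mu,V_2)+t\,g(\mu,V_1)-R_0-tR_1 .$$
As a function of $(t,tV_1)$, the term $t\,g(\mu,V_1)$ is the perspective of a bounded convex function. It is therefore convex, and it is continuous also at $t=0$. Thus $\Phi$ is continuous, affine on $\mathfrak M$ and convex on $\mathfrak D$.

For each point of $\mathfrak D$, take a $\mu$ that satisfies (19) for its channels. Then
$$\Phi=(1-t)(f-R_0)+t(f+g-R_0-R_1)\ge0 .$$
For a continuous concave-convex function on compact convex sets, maximum and minimum may be exchanged [15]. Hence a single $\mu^*\in\mathfrak M$ makes $\Phi\ge0$ on all of $\mathfrak D$.

Put
$$A^*=\min_{V\in\mathcal V_2}f(\mu^*,V),\qquad B^*=\min_{V\in\mathcal V_1}g(\mu^*,V),\qquad C=\min_{V\in\mathcal V_1}I(P,V).$$
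The choices $t=0$ and $t=1$, together with (20), give
$$R_0\le A^*,\qquad R_0+R_1\le A^*+B^*,\qquad R_0+R_1\le C .$$

It remains to bring this into the form (1). Choose $\theta\in[0,1]$ with $\theta A^*=R_0$. Let $\mu'=\theta\mu^*+(1-\theta)\delta_P$, where $\delta_P$ is the point mass at $P$. Since $f(\delta_P,V)=0$ and $g(\delta_P,V)=I(P,V)$, we have $\min_{\mathcal V_2}f(\mu',\cdot)=R_0$ and
$$\min_{\mathcal V_1}g(\mu',\cdot)\ge\theta B^*+(1-\theta)C\ge\theta(R_0+R_1-A^*)+(1-\theta)(R_0+R_1)=R_1 .$$

Finally, partition the simplex into finitely many small convex cells, and move the mass of $\mu'$ in each cell to its barycenter. The resulting measure has finite support and barycenter $P$. The values of $f$ and $g$ change by arbitrarily little, uniformly in $V$. Hence $(R_0,R_1)\in\mathcal R^i$. ∎

### C. The Remaining Corollaries

*Proof of Corollary 2.* By [4, Theorem 1], a nonsymmetrizable single-user channel has positive deterministic-code capacity, equal to $\max_P\min_QI_Q(X;Y)$.

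Suppose that neither marginal is symmetrizable. Following [2], [6], make the $n^2$-valued key of Theorem 1 a part of the common message. Send it in two prefixes of length $o(n)$, one coded for each receiver. This achieves $\mathcal R^0$, and Theorem 2 is the converse.

Suppose that $W_j$ is symmetrizable by $Q$. As in [3], the jammer draws an independent message pair $M'$ and passes its codeword through $Q$. The output law at receiver $j$ is then symmetric in $M$ and $M'$. If the information wanted by receiver $j$ takes $N\ge2$ values, its error is at least $\frac12(1-1/N)\ge\frac14$. This forces $|\mathcal M|=1$ for $j=1$, and $|\mathcal M_0|=1$ for $j=2$. In the latter case only the single-user problem for $W_1$ remains. ∎

*Proof of Corollary 3.* The direct part is unchanged. In the converse, only (18) used that receiver 1 decodes $M_0$, so it suffices to recover (20).

Derive (17) and (19) with the roles of the receivers and of the messages exchanged, using the same $P$. For all $Q_1,Q_2$, this gives a $\mu\in\mathfrak M$ with
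$$R_0+R_1\le f(\mu,V_1)+g(\mu,V_2).$$
Choose $Q_2$ as in the hypothesis. The right side is then at most $f(\mu,V_1)+g(\mu,V_1)=I(P,V_1)$. ∎

## VI. Proof of Theorem 3

*Direct part.* We modify the ground set so that each word has a single center. Suppose that each inequality in (3) is strict or has left side zero, and that $R_0+R_1>0$. Since $\tilde A\le I(U;X)$, we can choose $\delta$ with $R_0+R_1+\delta<H(X)$.

Draw $|\mathcal A|=\lceil2^{n(R_0+\delta)}\rceil$ centers independently and uniformly from $\mathcal T_U$. Put $\mathcal B=\mathcal A\times\mathcal M_1$. For $b=(a,m_1)$, draw $\mathbf x_b$ uniformly from $\mathcal T_{X|U}(\mathbf u_a)$, independently given the centers.

Call $b$ *ambiguous* if its word also belongs to another index. The expected fraction of ambiguous indices is at most
$$\frac{|\mathcal M_1|-1}{|\mathcal T_{X|U}(\mathbf u_a)|}+\frac{|\mathcal B|}{|\mathcal T_X|}\to0 .$$
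As in Lemma 4, (8) holds with probability tending to one. Fix a realization that satisfies (8) and has a vanishing fraction of ambiguous indices.

A code chooses the indices $a(m_0)$ independently and uniformly, and uses $b(m)=(a(m_0),m_1)$. Receiver 1 reads $b$ from the input and looks up the message. Receiver 2 uses (4). The proof of Lemma 3 applies to this test without any condition on $I(\mathbf u\wedge\mathbf s|\mathbf x)$, because $\tilde A$ is a minimum over all $Q(s|u,x)$.

Define $\xi$ and $\zeta$ as in Section IV-E, except that messages with ambiguous indices are counted in $\zeta$ and contribute zero to $\xi$. Then
$$\mathbb E\xi\le(\epsilon_n+2^{-n\delta/2})\frac{|\mathcal M|}{|\mathcal B|},\qquad\mathbb E\zeta\le\frac{|\mathcal M_0|}{|\mathcal A|}+o(1)\to0 .$$
The sampling argument of Section IV-E gives vanishing error with key rate $\delta+o(1)$. Letting $\delta\to0$ slowly makes the key rate vanish.

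*Converse.* Take codes with vanishing error and $\log|\mathcal K|=o(n)$, and put $L=(K,M_0)$. On seeing $\mathbf X$, the jammer draws $L'$ from the conditional law of $L$ given $\mathbf X$.

Let $T$ be an independent uniform time. Put $U=(L',X^{<T},T)$ and $X=X_T$, and let $Q$ attain $\tilde A$ for this pair. The jammer draws each state $S_t$ from $Q(\cdot|(L',X^{<t},t),X_t)$, using fresh randomness. Let $\mathbf Y$ be the output at receiver 2.

Fano's inequality at receiver 1 gives
$$nR_1\le H(\mathbf X|L)+o(n)=H(\mathbf X|L')+o(n)=nH(X|U)+o(n). \tag{21}$$
The past outputs are generated from $(L',X^{<t})$ and fresh randomness. Hence $H(Y_t|L',Y^{<t})\ge H(Y_t|L',X^{<t})$, and
$$I(L';\mathbf Y)\le nI(U;Y_T)=n\tilde A. \tag{22}$$

The jammer's sample $L'$ need not equal $L$, so we must still show that $\mathbf Y$ almost determines $L'$. Let $L_1,\dots,L_r$ be further copies of $L$, independent of each other and of $(L',\mathbf Y)$ given $\mathbf X$. Each triple $(L_j,\mathbf X,\mathbf Y)$ has the law of $(L,\mathbf X,\mathbf Y)$. Data processing and Fano's inequality at receiver 2 give
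$$H(L_j|\mathbf X)\le H(L_j|\mathbf Y)\le\log|\mathcal K|+o(n)=o(n).$$
The variables $L',L_1,\dots,L_r$ are exchangeable. By the chain rule,
$$H(L'|L_1,\dots,L_r)\le\frac1rH(L_1,\dots,L_r)\le\frac{n\log|\mathcal X|}r+o(n).$$
For each fixed $r$, it follows that
$$H(L'|\mathbf Y)\le\sum_{j=1}^rH(L_j|\mathbf Y)+H(L'|L_1,\dots,L_r)\le\frac{n\log|\mathcal X|}r+o(n).$$
Since $r$ is arbitrary, $H(L'|\mathbf Y)=o(n)$. With (22),
$$nR_0\le H(L')+o(n)\le n\tilde A+o(n).$$
Together with (21), this places $(R_0,R_1)$ in the closure of the union of the sets (3). ∎

## Appendix: Proof of Lemma 2

For $z\in[0,1]$, convexity gives $4^z\le1+3z$ and $2^{-z}\le1-z/2$. By independence,
$$\mathbb E4^Z\le e^{3\mathbb EZ},\qquad\mathbb E2^{-Z}\le e^{-\mathbb EZ/2}.$$
For $t\ge5\,\mathbb EZ$, Markov's inequality gives $\Pr\{Z\ge t\}\le e^{3t/5}4^{-t}\le2^{-t}$. Likewise,
$$\Pr\{Z\le\mathbb EZ/2\}\le e^{-(1-\ln2)\mathbb EZ/2}\le e^{-\mathbb EZ/7}.\qquad∎$$
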